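\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\cH}{\overline{\mathbb{H}^2}}
\newcommand{\hb}{\partial_\infty\mathbb{H}^2}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}

\title{Removable and persistent orbits of endperiodic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a spun pseudo-Anosov map of an infinite type surface. Buckminster showed that for large $n$ no homeomorphism homotopic to $f$ has fewer points of period $n$ than $f$, and that this can fail for small $n$. We determine the minimum for every $n$ and show that a single homeomorphism attains all of these minima. A periodic orbit can be removed exactly when its return map preserves an escaping half leaf, and we bound the number of such orbits in terms of the action of $f$ near the ends. We also prove a global shadowing theorem: any compact invariant set of $f$ that avoids a certain finite set is a factor of a compact invariant set of every homotopic homeomorphism. It follows that $f$ minimizes topological entropy among all homeomorphisms in its homotopy class.
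\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a connected, orientable surface of infinite type without boundary, having finitely many ends, all accumulated by genus. Landry, Minsky, and Taylor proved that every atoroidal endperiodic map of $L$ is isotopic to a \emph{spun pseudo-Anosov} (spA) map, which preserves a pair of transverse singular foliations. The representative can moreover be chosen to be spA$^+$, meaning that it comes from a pseudo-Anosov flow with no dynamic blowups (Theorems A and B of \cite{LMT}; see Definition \ref{def:spa}). As in \cite{Buc}, we work with spA$^+$ representatives.

Write $P_n(g)$ for the number of points of least period $n$ of a homeomorphism $g$. On a closed surface, an orientation-preserving pseudo-Anosov map minimizes every $P_n$ in its homotopy class (\cite{Thu}; see Theorem 14.20 of \cite{FM}). Two analogues are known for an spA map $f$ and a homeomorphism $g\simeq f$. Theorem 6.1 of \cite{LMT} gives $P_n(g)\geq P_n(f)$ for all $n$, provided that $g$ is itself endperiodic. In particular, isotopic spA maps have the same numbers $P_n$, so restricting to spA$^+$ maps loses nothing. Buckminster \cite{Buc} proved the inequality for arbitrary $g$ when $n>N$, where $N$ is the largest period of a periodic point with an \emph{escaping} half leaf, that is, a half leaf which exits an end of $L$. An example in that paper shows that the inequality can fail for $n=1$.

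This leaves open the value of the minimum for $n\leq N$, and whether the minima for different periods can be attained together. Our main theorem answers both questions. Call a point $p$ of period $n$ \emph{removable} if $f^n$ maps some escaping half leaf based at $p$ to itself, and let $R_n(f)$ be the number of removable points of period $n$.

\begin{thmx}\label{thm:A}
Let $f\colon L\to L$ be spA$^+$. Every homeomorphism $g$ homotopic to $f$ satisfies
\[P_n(g)\geq P_n(f)-R_n(f)\qquad\text{for all }n\geq 1.\]
There is a homeomorphism $f_\circ$ homotopic to $f$ for which equality holds for all $n\geq 1$.
\end{thmx}

Thus $f$ minimizes $P_n$ if and only if it has no removable point of period $n$. A periodic point with escaping half leaves need not be removable, since its return map may rotate them; see Section \ref{sec:sharp}.

The correction term is controlled by the ends. Let $\Sigma_f$ be the boundary of the compactified mapping torus of $f$, a closed surface determined by the restriction of $f$ to any neighborhood of the ends.

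\begin{thmx}\label{thm:B}
Let $f\colon L\to L$ be spA$^+$. At most $\frac32|\chi(\Sigma_f)|$ periodic orbits of $f$ have an escaping half leaf. If $f$ has a periodic point, then at least one periodic orbit has an escaping half leaf, and so some power of $f$ has a removable fixed point.
\end{thmx}

Hence $f$ minimizes $P_n$ for all but at most $\frac32|\chi(\Sigma_f)|$ values of $n$. On the other hand, the failure seen in Buckminster's example occurs for a power of every spA$^+$ map that has periodic points.

Our method also applies to orbits that are not periodic. It gives the following version of Handel's global shadowing theorem \cite{Han}, with no assumption on the behavior of $g$ near the ends.

\begin{thmx}\label{thm:C}
Let $f\colon L\to L$ be spA$^+$, and let $X$ be a compact $f$-invariant set containing no periodic point with an escaping half leaf. For every homeomorphism $g\simeq f$ there are a compact $g$-invariant set $Y\subset L$ and a continuous surjection $\theta\colon Y\to X$, homotopic in $L$ to the inclusion of $Y$, such that $\theta\circ g=f\circ\theta$ on $Y$. Every periodic point in $X$ has a preimage of the same period.
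\end{thmx}

Let $\ent(g)$ be the supremum of the topological entropies of $g$ on its compact invariant sets, the empty set having entropy zero.

\begin{corx}\label{cor:D}
Let $f\colon L\to L$ be spA$^+$. Then $\ent(g)\geq\ent(f)$ for every homeomorphism $g\simeq f$.
\end{corx}

The corresponding statement for the growth rate of periodic points is Corollary B of \cite{Buc}. It does not imply Corollary \ref{cor:D}, since it gives no control on where the periodic points of $g$ lie.

For compact surfaces, dynamically minimal representatives and their stability under isotopy were studied by Boyland \cite{Boy}. Boyland and Hall \cite{BH} give criteria for periodic orbits to persist under isotopy relative to a compact invariant set, and Mendoza \cite{Men} studies the dynamics forced by a homoclinic orbit through the Handel--Miller core of \cite{CCF}. More recently, Buckminster and Rosevear \cite{BR} used periodic points of endperiodic maps to force closed orbits of flows. Bavard, Calegari, and Walker \cite{BCW} point to the need for an infinite type analogue of Handel's theorem. Their setting is the plane minus a Cantor set, which Theorem \ref{thm:C} does not cover.

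The lower bound in Theorem \ref{thm:A} follows the Lefschetz argument of \cite{LMT} and \cite{Buc}. From \cite{Buc}, which builds on Handel and Thurston \cite{HT}, we also take the idea that recurrence of a half leaf controls an arbitrary homeomorphism near the ideal endpoint of that half leaf. The new step is Proposition \ref{prop:attractor}. It shows that these endpoints, taken together over all points of $X$, form an attractor for $g$ itself in a compact disk bundle over $X$. This confines the shadowing orbits to a compact part of $L$. To construct $f_\circ$, we delete invariant escaping half leaves from $L$ and observe that what remains is again a copy of $L$. This is a general form of the way fixed points are pushed out an end in Buckminster's example.

\section{Background}

\subsection{Endperiodic homeomorphisms}\label{subsec:ep}

All homeomorphisms of $L$ preserve orientation, and period means least period. An end of $L$ is \emph{attracting} for $f$ if it has a neighborhood $U$ with $f^k(U)\subset U$ and $\bigcap_{i\geq1}f^{ki}(U)=\varnothing$ for some $k\geq1$. It is \emph{repelling} if it is attracting for $f^{-1}$. The map $f$ is \emph{endperiodic} if each end is of one of these two kinds, and \emph{atoroidal} if it preserves no finite essential multicurve up to isotopy.

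Let $f$ be endperiodic. We use the following standard facts (see \cite{FKLL}, and Section 2.1 and Lemma 5.11 of \cite{LMT}). The set $\U_+$ of points whose forward orbits exit attracting ends is open and invariant, and it contains a neighborhood of each attracting end. Its compact subsets leave every compact set under forward iteration, while points outside $\U_+$ have bounded forward orbits. The set $\U_-$ is defined in the same way using $f^{-1}$. The \emph{core}
\[C=L\setminus(\U_+\cup\U_-)\]
is compact and contains every compact invariant set. The group $\langle f\rangle$ acts on $\U_\pm$ by covering transformations. The quotients $\Sigma_\pm$ are closed orientable surfaces whose components have genus at least two, and $\Sigma_f=\Sigma_+\sqcup\Sigma_-$.

A complete hyperbolic metric on $L$ is \emph{standard} if it contains no embedded half plane. Given one, let $\pi\colon\Hyp\to L$ be the universal cover, $\Gamma$ its deck group, and $d$ the distance. We write $\wt C=\pi^{-1}(C)$, and similarly for other subsets. By Theorem 2 and Corollary 5 of \cite{CC}, every lift of a homeomorphism of $L$ extends to a homeomorphism of $\cH=\Hyp\cup\hb$, and lifts related by a lifted homotopy agree on $\hb$. Whenever $g\simeq f$, we fix such lifts $\wt f$ and $\wt g$. They induce the same automorphism of $\Gamma$. For $\gamma\in\Gamma$ we say that $\gamma\wt g^{\,n}$ \emph{corresponds} to $\gamma\wt f^n$. This correspondence respects composition.

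\subsection{Spun pseudo-Anosov maps}

\begin{mydef}[\cite{LMT}]\label{def:spa}
An endperiodic map $f\colon L\to L$ is \emph{spA$^+$} if it arises as follows. There is a closed hyperbolic 3-manifold $M$ with a flow $\varphi$ that is, up to reparametrization, the suspension of a pseudo-Anosov map $\Phi\colon S\to S$. The surface $L$ is a noncompact leaf of a depth one foliation transverse to $\varphi$, and $f$ is a positive power of the first return map to $L$.
\end{mydef}

From now on $f$ is spA$^+$. The invariant foliations of $\varphi$ meet $L$ in transverse, $f$-invariant singular foliations. For $x\in\Hyp$ let $W^u(x)$ and $W^s(x)$ be the lifted unstable and stable leaves through $x$, where a singular leaf includes all of its prongs. A \emph{half leaf} based at $x$ is a properly embedded ray in one of these leaves starting at $x$, or the image of such a ray in $L$. It is \emph{escaping} if it eventually leaves every compact subset of $L$. We need four facts.

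\begin{itemize}
\item[(F1)] Each lifted leaf is a properly embedded line, or a union of at least three proper rays at a single singular point. It meets each standard foliation chart of $\Hyp$ in at most one plaque, and each leaf of the other foliation in at most one point.
\item[(F2)] If a lift of $f^n$, $n\geq1$, fixes a point of $\Hyp$, then no other point has a bounded orbit under that lift.
\item[(F3)] Arcs $I$ in leaves of $L$ have a length $|I|$, given by locally finite nonatomic measures of full support that vary continuously in foliation charts. There are $\mu>1$ and a continuous function $\tau\colon L\to(0,\infty)$ such that $f$ multiplies the unstable measure pointwise by $\mu^{\tau}$ and the stable measure by $\mu^{-\tau}$.
\item[(F4)] There is a standard hyperbolic metric on $L$ in which the lifted half leaves are uniform quasigeodesics.
\end{itemize}

Fact (F4) is Proposition 4.6 of \cite{LMT}; see also Theorem C of \cite{Fen}. The others come from the definition. Write $\wt M=\wt S\times\mathbb R$, with the flow vertical. The depth one foliation is taut, so by Novikov's theorem a lift of $L$ to $\wt M$ is a copy of $\Hyp$ meeting each flow line at most once. Projection therefore embeds $\Hyp$ in $\wt S$ and pulls the lifted foliations of $\Phi$ back to ours. This gives (F1). A lift of $f^n$ with a fixed point becomes the restriction of a lift of a nonzero power of $\Phi$, whose fixed point is its only bounded orbit. This gives (F2); compare Lemma 4.8 of \cite{LMT}. For (F3), let $\mu$ be the stretch factor of $\Phi$ and $\tau$ the flow time from a point to its $f$-image. Multiply the usual lengths along unstable and stable leaves of $\wt S$ by $\mu^t$ and $\mu^{-t}$, where $t$ is the $\mathbb R$-coordinate.

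Fix a metric as in (F4). There is then $\delta>0$ such that every arc, ray, or line in a lifted leaf is within Hausdorff distance $\delta$ of the geodesic with the same endpoints. The closure $\ol{W^u(x)}$ in $\cH$ is obtained by adding a finite set $\partial W^u(x)\subset\hb$, with one point for each end of the leaf.

Every statement below has a mirror image, obtained by exchanging the two foliations and inverting all maps. We use these without further comment.

\subsubsection{Leaves and their iterates}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $x_j\to x\in\Hyp$, $z_j\in\ol{W^u(x_j)}$, and $z_j\to z\in\cH$, then $z\in\ol{W^u(x)}$.
\item For each compact $K\subset L$ there is $A\geq1$ with the following property. If $I\subset\wt K$ is an arc in a leaf whose endpoints are at distance $r$, then $r/A-A\leq|I|\leq Ar+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z\in\Hyp$, the arcs from $x_j$ to $z_j$ eventually lie in a fixed compact set. Cover it by finitely many charts. Each chart meets each arc in at most one plaque, so a subsequence of the arcs converges to an arc or point in a leaf, containing $x$ and $z$. If $z\in\hb$, apply this to points of the arcs at distance $r$ from $x$. We obtain a point of $W^u(x)$ at distance $r$ from $x$ and within $\delta$ of the geodesic ray from $x$ to $z$. Now let $r\to\infty$.

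(2) Subarcs of diameter one in $\wt K$ have length bounded below, which gives the first inequality. The arc $I$ is covered by at most $r+2$ balls of radius $\delta+1$ with centers a bounded distance from $\wt K$. Each such ball is covered by a bounded number of charts with plaques of bounded length. The second inequality follows from (F1).
\end{proof}

\begin{lemma}\label{lem:hyp}
Given a compact set $K\subset L$ and $r,\epsilon>0$, there is $n_0$ such that the following holds whenever $n\geq n_0$ and $x,\wt fx,\dots,\wt f^nx\in\wt K$.
\begin{enumerate}
\item If $y\in W^s(x)$ and $d(x,y)\leq r$, then $d(\wt f^nx,\wt f^ny)<\epsilon$.
\item If $y\in W^u(x)$ and $d(x,y)\geq\epsilon$, then $d(\wt f^nx,\wt f^ny)>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_0>0$ be the minimum of $\tau$ on the closed $1$-neighborhood of $K$. Choose $a>0$ so that arcs in leaves that start in $K$ and have length at most $a$ stay in this neighborhood. Any stable arc $I$ starting in $K$ then satisfies
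\[|f(I)|\leq|I|-(1-\mu^{-\tau_0})\min(|I|,a).\]
In (1), the arc from $x$ to $y$ has length bounded in terms of $K$ and $r$, by Lemma \ref{lem:basic}(2). The lengths of its iterates therefore tend to zero uniformly, and so do their diameters. Part (2) is the contrapositive of the mirror image of (1).
\end{proof}

We note some consequences. The stable leaf of a point outside $\U_+$ is disjoint from $\U_+$, and the unstable leaf of a point outside $\U_-$ is disjoint from $\U_-$. Hence
\begin{equation}\label{eq:product}
W^u(x)\cap W^s(y)\subset\wt C\qquad\text{for }x,y\in\wt C.
\end{equation}
Since the injectivity radius is bounded below near $C$, the map $\pi$ is injective on each leaf that meets $\wt C$. If $x\in\wt C$ and $s\in W^s(x)$ is singular, then the forward orbit of $\pi(s)$ is bounded and lies in the discrete singular set. So $\pi(s)$ is periodic and belongs to the orbit closure of $\pi(x)$. Finally, by (F1) and (F2), the leaves through a lift of a periodic point $p$ contain no singular point other than possibly that lift. The half leaves based at $p$ are thus its $2k$ prongs, for some $k\geq2$. As $f$ preserves orientation, a power of $f$ fixing $p$ preserves either all of them or none.

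\subsection{The Lefschetz--Hopf theorem}

Let $T$ be a homeomorphism of a compact metrizable space. A compact invariant set $A$ is an \emph{attractor} if it has a neighborhood $V$ such that each neighborhood of $A$ contains $T^n(V)$ for all large $n$. Its \emph{basin}, the set of points whose forward orbits converge to $A$, is open and invariant. The convergence is uniform on compact subsets of the basin. A fixed point is a \emph{sink} if it is an attractor for $T$, and a \emph{source} if it is an attractor for $T^{-1}$.

\begin{lemma}\label{lem:lefschetz}
Suppose an orientation-preserving homeomorphism of $\cH$ has finitely many fixed points on $\hb$, that there are at least four of them, and that each is a sink or a source for the action on $\cH$. Then it has a fixed point in $\Hyp$.
\end{lemma}

\begin{proof}
Otherwise its double is an orientation-preserving homeomorphism of $S^2$ with finitely many fixed points, all sinks or sources. Each has index $1$, so the indices sum to at least $4$. By the Lefschetz--Hopf theorem \cite{Bro}, they sum to $2$.
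\end{proof}

\section{The proof of Theorem A}

\subsection{Escaping half leaves}

Call a half leaf based at $x\in C$ \emph{free} if it meets $C$ only in $x$. Let $E$ be the set of base points of free half leaves. Finiteness of the set of escaping periodic half leaves is Lemma 3.1 of \cite{Buc}. We also need to know that all free half leaves are periodic. The argument is modeled on the classical one for boundary points of basic sets \cite{NP}.

\begin{lemma}\label{lem:E}
The set $E$ is finite and invariant. A half leaf based at a periodic point is free if and only if it is escaping. Thus $E$ is the set of periodic points that have an escaping half leaf.
\end{lemma}

\begin{proof}
Let $E^u$ be the set of base points of free unstable half leaves. It is invariant. Cover $C$ by finitely many closed rectangles with horizontal unstable leaves, vertical stable leaves, and singular points only at corners. Let $x\in C$ lie in such a rectangle $Q$. If $C\cap Q$ has points strictly to the left and strictly to the right of $x$, then by \eqref{eq:product} the horizontal segment through $x$ meets $C$ on both sides of $x$, so $x\notin E^u$. Hence $E^u\cap Q$ lies in the leftmost and rightmost vertical segments that meet $C\cap Q$. It follows that $E^u$ is contained in finitely many compact stable arcs $I_1,\dots,I_m$.

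Among any $m+1$ points of $E^u$ there are two, $x$ and $x'$, such that $f^{-n}(x)$ and $f^{-n}(x')$ lie in a common $I_i$ for infinitely many $n\geq0$. Lemma \ref{lem:hyp}(1) forces $x=x'$. So $E^u$ is finite, and by symmetry so is $E$. In particular $E$ consists of periodic points.

Now let $\ell$ be an unstable half leaf at a periodic point $p$, with $f^k(\ell)=\ell$. By Lemma \ref{lem:hyp}, $f^k$ acts on $\ell\setminus\{p\}$ as a translation away from $p$, with a compact fundamental arc $J$. If $\ell$ is free, then $J\subset\U_+$, since $\ell$ misses $\U_-$. The forward iterates of $J$ then leave every compact set, so $\ell$ escapes. If $\ell$ is not free, then every translate of $J$ meets $C$, so $\ell$ does not escape.
\end{proof}

\subsection{Recurrent half leaves}

In this subsection and the next, $X$ is a compact invariant set disjoint from $E$.

\begin{lemma}\label{lem:rec}
Every half leaf based at a point $x\in\wt X$ contains an unbounded set of points of $\wt C$.
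\end{lemma}

\begin{proof}
If an unstable half leaf at $x$ had a last point $y$ in $\wt C$, then $\pi(y)$ would belong to $E$ and so be periodic. By Lemma \ref{lem:hyp}, the backward orbit of $\pi(x)$ would accumulate on $\pi(y)$. Then $\pi(y)\in X\cap E$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:corner}
For $c\in\wt C$ the sets $\partial W^u(c)$ and $\partial W^s(c)$ are disjoint. There is $\rho>0$, independent of $c$, such that every geodesic from a point of $\ol{W^u(c)}$ to a point of $\ol{W^s(c)}$ passes within $\rho$ of $c$.
\end{lemma}

\begin{proof}
Suppose that an unstable half leaf $\ell^u$ and a stable half leaf $\ell^s$ at $c$ share their ideal endpoint. Then for each $n$ the rays $\wt f^n\ell^u$ and $\wt f^n\ell^s$ are within Hausdorff distance $2\delta$. In $L$ the first misses $\U_-$ and the second misses $\U_+$. So both project into
\[K=\{x\in L: x\text{ is within }2\delta\text{ of both }L\setminus\U_+\text{ and }L\setminus\U_-\}.\]
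This set is compact, because $\U_+$ or $\U_-$ contains a neighborhood of each end. Let $A$ be given by Lemma \ref{lem:basic}(2) for $K$, and let $\tau_0$ be the minimum of $\tau$ on $K$.

Choose $a_j\in\ell^u$ and $b_j\in\ell^s$ tending to infinity with $d(a_j,b_j)\leq2\delta$. Let $I_j\subset\ell^u$ and $J_j\subset\ell^s$ be the arcs from $c$ to $a_j$ and $b_j$. For fixed $n\geq0$ the distance $d(\wt f^na_j,\wt f^nb_j)$ is bounded in $j$, by compactness of $K$. Lemma \ref{lem:basic}(2) then shows that every limit value of $|\wt f^nI_j|/|\wt f^nJ_j|$ as $j\to\infty$ lies in $[A^{-2},A^2]$. But by (F3) this ratio is at least $\mu^{2n\tau_0}|I_j|/|J_j|$. Hence $\mu^{2n\tau_0}\leq A^4$ for every $n$, which is false.

If no $\rho$ existed, there would be $c_j\in\wt C$ and geodesics from $\ol{W^u(c_j)}$ to $\ol{W^s(c_j)}$ whose distance from $c_j$ tends to infinity. After applying deck transformations and passing to a subsequence, $c_j\to c\in\wt C$ and both endpoints of the geodesics converge to one point of $\hb$. By Lemma \ref{lem:basic}(1) this point lies in $\partial W^u(c)\cap\partial W^s(c)$, a contradiction.
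\end{proof}

For distinct points $x,y$ on one unstable leaf, let $H(x,y)$ be the complement in $\cH$ of the component of $\cH\setminus\ol{W^s(y)}$ that contains $x$. This is the closed region lying beyond $W^s(y)$ as seen from $x$. A geodesic from $x$ to a point of $H(x,y)$ must meet $\ol{W^s(y)}$. So Lemma \ref{lem:corner} gives:
\begin{equation}\label{eq:shadow}
\begin{gathered}
\text{if $c\in\wt C$ and $z\in H(x,c)$, then the geodesic}\\
\text{from $x$ to $z$ passes within $\rho$ of $c$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:basis}
Let $x\in\wt X$ and $\xi\in\partial W^u(x)$. As $c$ ranges over the points of $\wt C\setminus\{x\}$ on the half leaf from $x$ to $\xi$, the sets $H(x,c)$ form a neighborhood basis of $\xi$ in $\cH$.
\end{lemma}

\begin{proof}
The half leaf crosses $W^s(c)$ only at $c$, and $\xi\notin\ol{W^s(c)}$ by Lemma \ref{lem:corner}. So $\xi$ is interior to $H(x,c)$. By Lemma \ref{lem:rec} we may let $c\to\xi$, and then $H(x,c)$ shrinks to $\xi$ by \eqref{eq:shadow}.
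\end{proof}

The next lemma is our only source of control over an arbitrary homeomorphism. It works because both $c$ and $c'$ lie over the compact set $C$.

\begin{lemma}\label{lem:error}
Let $h$ be a homeomorphism of $\cH$ that commutes with $\Gamma$ and fixes $\hb$ pointwise. There is $D>0$ such that if $c,c'\in\wt C$ lie on one unstable leaf and $d(c,c')\geq D$, then $h(H(c,c'))$ is disjoint from $H(c',c)$.
\end{lemma}

\begin{proof}
Otherwise there are such pairs with $d(c_j,c_j')\to\infty$, and points $z_j\in H(c_j,c_j')$ with $h(z_j)\in H(c_j',c_j)$. Since $h$ commutes with $\Gamma$, we may assume that $c_j\to c\in\wt C$ and $c_j'\to\xi\in\hb$. By \eqref{eq:shadow} we have $z_j\to\xi$, and so $h(z_j)\to\xi$. Again by \eqref{eq:shadow}, the geodesic from $c_j'$ to $h(z_j)$ passes within $\rho$ of $c_j$. This is impossible for large $j$, since both of its endpoints converge to $\xi$.
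\end{proof}

\subsection{Attractors at infinity}\label{subsec:bundle}

Let $g\simeq f$ be a homeomorphism. Form the compact disk bundle
\[\B=(\wt X\times\cH)/\Gamma\]
over $X$, and write $[x,z]$ for the class of $(x,z)$. The formulas
\[\widehat f[x,z]=[\wt fx,\wt fz],\qquad\widehat g[x,z]=[\wt fx,\wt gz]\]
define homeomorphisms of $\B$, which agree when $z\in\hb$. Put
\[A^u=\{[x,\xi]:\xi\in\partial W^u(x)\},\qquad A^s=\{[x,\xi]:\xi\in\partial W^s(x)\}.\]
These sets are invariant under both maps. They are compact by Lemma \ref{lem:basic}(1) and disjoint by Lemma \ref{lem:corner}.

\begin{lemma}\label{lem:converge}
If $x\in\wt X$ and $z\in\cH\setminus\ol{W^s(x)}$, then $\widehat f^n[x,z]$ converges to $A^u$ as $n\to\infty$.
\end{lemma}

\begin{proof}
If $W^s(x)$ contains a singular point $s$, then $s\in\wt X$ and $d(\wt f^nx,\wt f^ns)\to0$, so we may replace $x$ by $s$. After this, every component of $\cH\setminus\ol{W^s(x)}$ contains an unstable prong at $x$. Within its component, join $z$ by a path $\beta$ to a point $y_0$ on such a prong. By Lemma \ref{lem:basic}(1), if $y$ lies strictly between $x$ and $y_0$ and is close enough to $x$, then $\ol{W^s(y)}$ misses $\beta$. Since $y_0\in H(x,y)$, it follows that $z\in H(x,y)$.

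Consider an accumulation point $[x^*,z^*]$ of $\widehat f^n[x,z]$. Along a subsequence there are $\gamma_n\in\Gamma$ such that the images $x_n,y_n,z_n$ of $x,y,z$ under $\gamma_n\wt f^n$ converge to $x^*,\xi,z^*$. By Lemmas \ref{lem:hyp}(2) and \ref{lem:basic}(1), $\xi\in\partial W^u(x^*)$. Let $H(x^*,c)$ be one of the neighborhoods of $\xi$ from Lemma \ref{lem:basis}. For large $n$ it contains $y_n$, and hence all of $\ol{W^s(y_n)}$, but it does not contain $x_n$. Its complement is connected, so $z_n\in H(x_n,y_n)\subset H(x^*,c)$. Thus $z^*$ lies in every $H(x^*,c)$, and $z^*=\xi$.
\end{proof}

\begin{prop}\label{prop:attractor}
The set $A^u$ is an attractor for $\widehat g$, and $A^s$ is an attractor for $\widehat g^{\,-1}$.
\end{prop}

\begin{proof}
By symmetry it is enough to treat $A^u$.

\emph{Step 1: neighborhoods for $\widehat f$.} We use a standard argument of Conley \cite{Con}. Let $\mathcal N$ be a compact neighborhood of $A^u$ disjoint from $A^s$ and from the diagonal $\{[x,x]\}$. Let $[x,z]\notin A^u$. If $z\in W^u(x)$, its backward $\widehat f$-orbit converges to the diagonal by Lemma \ref{lem:hyp}. Otherwise it converges to $A^s$, by the mirror image of Lemma \ref{lem:converge}. Hence $\bigcap_{n\geq0}\widehat f^n(\mathcal N)=A^u$. By compactness, for some $j$ the set $V_0=\bigcap_{n=0}^j\widehat f^n(\mathcal N)$ lies in $\widehat f^{-1}(\mathcal N)$, and then $\widehat f(V_0)\subset V_0$. So the sets $V_t=\widehat f^t(V_0)$, $t\geq0$, are decreasing compact neighborhoods of $A^u$ with intersection $A^u$.

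\emph{Step 2: finitely many barriers.} Given $[x,\xi]\in A^u$, choose open neighborhoods $O\subset\wt X$ of $x$ and $O'\subset\cH$ of $\xi$ such that $O\times O'$ maps into $V_0$. By Lemmas \ref{lem:rec} and \ref{lem:basis}, there are distinct $c,c'\in\wt C\setminus\{x\}$, in this order along the half leaf from $x$ to $\xi$, with $H(x,c)\subset O'$. Then $H(c,c')=H(x,c')$ is a neighborhood of $\xi$, and
\begin{equation}\label{eq:inside}
\cH\setminus H(c',c)\subset H(x,c)\subset O'.
\end{equation}
By compactness there are finitely many such choices $(O_i,O_i',c_i,c_i')$ for which the images of the sets $O_i\times H(c_i,c_i')$ cover a neighborhood of $A^u$. They therefore cover $V_k$ for some $k$. Note that $k$ does not depend on $g$.

\emph{Step 3: comparison with $\widehat g$.} Let $m=k+1$ and $h=\wt g^{\,m}\wt f^{-m}$, and let $D$ be given by Lemma \ref{lem:error}. The formula $\widehat h[x,z]=[x,hz]$ defines a homeomorphism of $\B$ with $\widehat g^{\,m}=\widehat h\widehat f^m$. By Lemma \ref{lem:hyp}(2) there is $t_0$ such that $d(\wt f^tc_i,\wt f^tc_i')\geq D$ for all $i$ and all $t\geq t_0$. We claim that
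\[\widehat h(V_{t+k})\subset V_t\qquad\text{for }t\geq t_0.\]
A point of $V_{t+k}$ has the form $[\wt f^tx,z]$ with $x\in O_i$ and $z\in H(\wt f^tc_i,\wt f^tc_i')$ for some $i$. By Lemma \ref{lem:error}, $hz\notin H(\wt f^tc_i',\wt f^tc_i)$. So $\wt f^{-t}hz\in O_i'$ by \eqref{eq:inside}. Thus $[x,\wt f^{-t}hz]\in V_0$, and applying $\widehat f^t$ proves the claim.

It follows that $\widehat g^{\,m}(V_t)=\widehat h(V_{t+1+k})\subset V_{t+1}$ for $t\geq t_0$. Hence $\widehat g^{\,mj}(V_{t_0})\subset V_{t_0+j}$ for all $j\geq0$. Since $\widehat g$ is continuous and preserves $A^u$, the sets $\widehat g^{\,n}(V_{t_0})$ converge to $A^u$.
\end{proof}

\subsection{Persistence and removal}

\begin{prop}\label{prop:persist}
Let $p$ be a point of period $n$ of $f$ that is not removable, and let $F$ be the lift of $f^n$ fixing a lift $\wt p$ of $p$. For any homeomorphism $g\simeq f$, the corresponding lift $G$ of $g^n$ has a fixed point $\wt q\in\Hyp$, and $\pi(\wt q)$ has period $n$ under $g$.
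\end{prop}

\begin{proof}
Suppose first that $F$ preserves none of the half leaves at $\wt p$. Their endpoints are then periodic but not fixed. An orientation-preserving circle homeomorphism with such a point has no fixed point, so $G$ fixes no point of $\hb$. Brouwer's theorem gives a fixed point in $\Hyp$.

Suppose instead that $F$ preserves all of them. As $p$ is not removable, none of them escapes, and we may take $X$ to be the orbit of $p$. On the fiber of $\B$ over $p$, identified with $\cH$ using $\wt p$, the maps $\widehat f^n$ and $\widehat g^{\,n}$ act as $F$ and $G$. By Lemma \ref{lem:converge}, the fixed points of $G$ on $\hb$ are exactly the points of $\partial W^u(\wt p)\cup\partial W^s(\wt p)$. There are at least four, and by Proposition \ref{prop:attractor} each is a sink or a source. Lemma \ref{lem:lefschetz} gives $\wt q$.

Let $e$ be the period of $\pi(\wt q)$, so that $e$ divides $n$, and let $G_1$ be the lift of $g^e$ fixing $\wt q$. Then $G_1^{n/e}=G$, so the corresponding lift $F_1$ of $f^e$ satisfies $F_1^{n/e}=F$. Thus $F_1$ commutes with $F$, and it fixes $\wt p$ by (F2). Hence $e=n$.
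\end{proof}

\begin{lemma}\label{lem:delete}
Let $R\subset L$ be a union of finitely many disjoint, properly embedded closed rays. There is a homeomorphism $\psi\colon L\to L\setminus R$ which, as a map to $L$, is homotopic to the identity. If $g$ is a homeomorphism of $L$ with $g(R)=R$, then $\psi^{-1}g\psi$ is a homeomorphism of $L$ homotopic to $g$.
\end{lemma}

\begin{proof}
The rays have disjoint neighborhoods, each a properly embedded copy of $[-1,1]\times[0,\infty)$ in which the ray is $\{0\}\times[1,\infty)$. On each of these put
\[\psi(s,t)=\Big(s,\ |s|\,t+(1-|s|)\frac{t}{1+t}\Big).\]
This is the identity when $|s|=1$ or $t=0$, so we can extend it by the identity to $L$. On the vertical ray over $s\neq0$ it is an increasing bijection, and it maps the vertical ray over $0$ onto $\{0\}\times[0,1)$. So $\psi$ is a continuous bijection from $L$ to $L\setminus R$, and it is a homeomorphism by invariance of domain. The straight line homotopy joins it to the identity. Finally, $g'=\psi^{-1}g\psi$ satisfies $g'\simeq\psi g'=g\psi\simeq g$.
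\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:persist} assigns a point $q$ of period $n$ of $g$ to each nonremovable point $p$ of period $n$ of $f$. Suppose that $p$ and $p'$ give the same $q$. After conjugating by a deck transformation, the two lifts of $g^n$ fix the same lift of $q$, so they are equal. The corresponding lifts of $f^n$ are then equal, and $p=p'$ by (F2). This proves the inequality.

By Lemma \ref{lem:E} there are finitely many removable orbits. In each, choose a point $p$, of period $n$ say, and an escaping half leaf $\ell$ at $p$ with $f^n(\ell)=\ell$. Let $R$ be the union of the rays $\ell,f(\ell),\dots,f^{n-1}(\ell)$ over all of these orbits. Then $f(R)=R$, and each removable point is the base of exactly one ray.

The rays are properly embedded, and we check that they are disjoint. If two rays in the same foliation met, their base points would be asymptotic by Lemma \ref{lem:hyp}, and so equal, being periodic. A stable and an unstable ray can meet only in $C$ by \eqref{eq:product}, and each ray meets $C$ only at its base. The last fact also shows that the periodic points in $R$ are exactly the removable points.

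Let $f_\circ=\psi^{-1}f\psi$ as in Lemma \ref{lem:delete}. It is homotopic to $f$ and conjugate to $f|_{L\setminus R}$. Therefore $P_n(f_\circ)=P_n(f)-R_n(f)$ for all $n$.
\end{proof}

\section{The proof of Theorem B}

The upper bound refines the proof of Lemma 3.1 of \cite{Buc}, which associates closed curves in $\Sigma_f$ to escaping half leaves.

\begin{lemma}\label{lem:count}
The set $E$ consists of at most $\frac32|\chi(\Sigma_f)|$ orbits.
\end{lemma}

\begin{proof}
For each orbit choose a point $p$ in it and an escaping half leaf $\ell$ at $p$. Say $\ell$ is unstable, and let $k\geq1$ be least with $f^k(\ell)=\ell$. The line $\ell\setminus\{p\}$ lies in $\U_+$, is translated by $f^k$, and is disjoint from its other iterates. It therefore projects to a simple closed curve in $\Sigma_+$. This curve is essential, since it does not lift to a closed curve in $\U_+$. Stable half leaves give curves in $\Sigma_-$ in the same way. Different orbits give disjoint curves, as in the proof of Theorem \ref{thm:A}.

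Suppose the curves of two different orbits cobound an annulus, say in $\Sigma_+$. A component of its preimage in $\U_+$ is an $f^k$-invariant strip bounded by $\ell\setminus\{p\}$ and $\ell'\setminus\{p'\}$, where $p'$ lies in the second orbit. Lift the strip to $\Hyp$. Some lift of $f^k$ preserves the lifted strip and each of its boundary lines. It then fixes lifts of both $p$ and $p'$, contrary to (F2).

So the curves are disjoint, essential, and pairwise nonisotopic. A closed surface of genus $a\geq2$ contains at most $3a-3=\frac32|\chi|$ such curves.
\end{proof}

\begin{lemma}\label{lem:nonempty}
If $C\neq\varnothing$, then $E\neq\varnothing$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\U_+\neq\varnothing$. It is a proper open subset of $L$ and a union of stable leaves. In a chart around a point of its frontier we can therefore find an unstable arc that lies in $\U_+$ except for one endpoint. Lift it to an arc from $a\notin\wt\U_+$ to $b\in\wt\U_+$.

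The forward orbit of $\pi(a)$ is bounded, so it accumulates on $C$. Along a subsequence, there are $\gamma_n\in\Gamma$ with $a_n=\gamma_n\wt f^na\to x\in\wt C$ and $b_n=\gamma_n\wt f^nb\to\xi$. By Lemmas \ref{lem:hyp}(2) and \ref{lem:basic}(1), $\xi\in\partial W^u(x)$. Suppose the half leaf from $x$ to $\xi$ contains a point $c\in\wt C\setminus\{x\}$. By Lemma \ref{lem:corner}, $\ol{W^s(c)}$ separates $x$ from $\xi$. For large $n$ it then crosses the interior of the unstable arc from $a_n$ to $b_n$. This is impossible, as $W^s(c)$ misses $\wt\U_+$. So the half leaf is free, and $\pi(x)\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Lemmas \ref{lem:E}, \ref{lem:count}, and \ref{lem:nonempty}. If $\ell$ is an escaping half leaf at a periodic point $p$ and $f^k(\ell)=\ell$, then $p$ is a removable fixed point of the spA$^+$ map $f^k$.
\end{proof}

\section{Shadowing and entropy}

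\subsection{The proof of Theorem C}

Let $X$ and $g$ be as in Theorem \ref{thm:C}. By Lemma \ref{lem:E}, $X$ is disjoint from $E$, so Section \ref{subsec:bundle} applies. Let $\B^u$ be the basin of $A^u$ under $\widehat g$, let $\B^s$ be the basin of $A^s$ under $\widehat g^{\,-1}$, and put
\[Z=\B\setminus(\B^u\cup\B^s).\]
By Proposition \ref{prop:attractor}, $Z$ is compact and $\widehat g$-invariant. A point $z\in\hb$ cannot belong to both $\partial W^s(x)$ and $\partial W^u(x)$, and $\widehat g=\widehat f$ at infinity. So Lemma \ref{lem:converge} shows that $Z$ contains no $[x,z]$ with $z\in\hb$. By compactness there is $\kappa$ such that
\begin{equation}\label{eq:kappa}
d(\wt f^nx,\wt g^{\,n}z)\leq\kappa\qquad\text{for all }[x,z]\in Z\text{ and }n\in\mathbb Z.
\end{equation}

\begin{lemma}\label{lem:onto}
For every $x\in\wt X$ there is $z\in\Hyp$ with $[x,z]\in Z$.
\end{lemma}

\begin{proof}
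Let $U^u$ and $U^s$ be the open sets of $z\in\cH$ with $[x,z]$ in $\B^u$ and $\B^s$, respectively. We claim that no compact connected set $P\subset U^u$ contains both endpoints of a line in $W^u(x)$ through $x$.

Suppose $P$ does. Along a subsequence, choose $\gamma_n\in\Gamma$ so that $\gamma_n\wt f^nx\to x^*\in\wt X$ and the sets $\gamma_n\wt g^{\,n}(P)$ converge in the Hausdorff topology to a connected set $P^*$. Convergence to $A^u$ is uniform on $P$, so $P^*$ lies in the finite set $\partial W^u(x^*)$ and is a single ideal point. But $\wt g=\wt f$ on $\hb$, so $\gamma_n\wt g^{\,n}(P)$ contains the endpoints of a geodesic passing within $\delta$ of $\gamma_n\wt f^nx$. This contradiction proves the claim. Its mirror image holds for $U^s$.

Fix a line in $W^u(x)$ through $x$, with endpoints $\xi,\xi'\in U^u$. By the claim, the compact set $\cH\setminus U^u$ separates $\xi$ from $\xi'$. By the Phragm\'en--Brouwer property of the disk, so does one of its components $P'$. Then $P'$ contains points $\eta,\eta'\in\hb$, one in each of the two arcs between $\xi$ and $\xi'$. They are not in $U^u$, so they lie in $\partial W^s(x)$ by Lemma \ref{lem:converge}. The line in $W^s(x)$ from $\eta$ to $\eta'$ must cross the chosen unstable line, and by (F1) it does so at $x$. The mirror claim now shows that $P'\not\subset U^s$. Any $z\in P'\setminus U^s$ has $[x,z]\in Z$.
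\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose $[x,z]$ and $[x',z]$ both lie in $Z$. By \eqref{eq:kappa}, $d(\wt f^nx,\wt f^nx')\leq2\kappa$ for all $n\in\mathbb Z$. Lemma \ref{lem:converge} and its mirror image give $x'\in W^s(x)\cap W^u(x)$, so $x'=x$. Hence $[x,z]\mapsto\pi(z)$ is a continuous injection of $Z$ into $L$. Its image $Y$ is compact, and it conjugates $\widehat g|_Z$ to $g|_Y$.

Define $\theta(\pi(z))=\pi(x)$ for $[x,z]\in Z$. This map is continuous and satisfies $\theta g=f\theta$. It is onto by Lemma \ref{lem:onto}. The geodesics from $z$ to $x$ give a homotopy from the inclusion to $\theta$.

Finally, a periodic point $p\in X$ is not removable. Let $\wt p$ and $\wt q$ be as in Proposition \ref{prop:persist}. The point $[\wt p,\wt q]$ is $\widehat g$-periodic and lies in neither $A^u$ nor $A^s$, so it lies in $Z$. Thus $\pi(\wt q)$ is a preimage of $p$ with the same period.
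\end{proof}

\subsection{The proof of Corollary D}

We may assume $\ent(f)>0$. By Theorem C of \cite{LMT},
\[\ent(f)=\limsup_{n\to\infty}\frac1n\log\#\Fix(f^n).\]
Entropy does not increase under passing to a factor. So Corollary \ref{cor:D} follows from Theorem \ref{thm:C} and the next lemma, which is a version of the usual approximation by horseshoes.

\begin{lemma}
If $\ent(f)>0$, then it is the supremum of the entropies of $f$ on compact invariant sets disjoint from $E$.
\end{lemma}

\begin{proof}
Let $B$ be the finite invariant set consisting of $E$ and the singular points in $C$. For small $\epsilon>0$, an orbit that stays within $\epsilon$ of $B$ follows a single orbit in $B$. It lifts to a bounded orbit of a lift of a power of $f$ that fixes a point of $\wt B$, so it lies in $B$ by (F2). Hence every periodic orbit outside $B$ meets the compact set $C'$ of points of $C$ at distance at least $\epsilon$ from $B$.

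Choose embedded nonsingular rectangles $Q_1,\dots,Q_k$ disjoint from $B$, and $\epsilon'>0$, such that the $\epsilon'$-ball about each point of $C'$ lies in some $Q_i$. For each $n$, one of these rectangles $Q$ contains the $\epsilon'$-balls about
\[m_n\geq\frac{\#\Fix(f^n)-\#B}{nk}\]
fixed points of $f^n$. Fix a lift $\wt Q$. For each of these points $p$, let $F_p$ be the lift of $f^n$ fixing the lift $\wt p\in\wt Q$. Let $I^u$ and $I^s$ be the horizontal unstable and vertical stable segments of $\wt Q$ through $\wt p$.

By Lemma \ref{lem:hyp} and (F1), once $n$ is large, independently of $p$, we have $F_p(I^s)\subset I^s$ and $F_p^{-1}(I^u)\subset I^u$. Stable and unstable leaves meet at most once. So $F_p$ maps the vertical strip $T_p\subset\wt Q$ through $F_p^{-1}(I^u)$ onto the horizontal strip through $F_p(I^s)$, respecting the product structure. If $T_p$ and $T_{p'}$ share a point, then $F_p$ and $F_{p'}$ both send it into $\wt Q$. Since $Q$ is embedded, $F_p=F_{p'}$, and $p=p'$ by (F2).

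Thus $f^n$ maps $m_n$ disjoint vertical strips of $Q$ to horizontal strips of $Q$. The set $X_0$ of points whose $f^n$-orbits remain in the vertical strips is compact, and the itinerary map sends it onto the full shift on $m_n$ symbols. The set $\bigcup_{j=0}^{n-1}f^j(X_0)$ is compact and invariant. It is disjoint from $E$ because $Q$ is, and its entropy is at least $\frac1n\log m_n$. The limit superior of these numbers is at least $\ent(f)$.
\end{proof}

\section{Sharpness of results}\label{sec:sharp}

Theorem \ref{thm:A} is exact for every period. We do not know whether the constant $\frac32$ in Theorem \ref{thm:B} is optimal. Here we examine the hypothesis of Theorem \ref{thm:C} and the invariance condition in the definition of a removable point.

\subsection{Removable orbits are not shadowed}

Let $p$ be removable and take $g=f_\circ=\psi^{-1}f\psi$. We show that the conclusion of Theorem \ref{thm:C} fails for every compact invariant set $X$ containing $p$.

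If it held, the homotopy from $\theta$ to the inclusion would give a point $z\in\Hyp$ and a lift $\wt p$ with $d(\wt f^n\wt p,\wt g^{\,n}z)$ bounded for $n\in\mathbb Z$. Here we use that $\Gamma$ has trivial center, so that the lift of $\theta$ given by the homotopy intertwines $\wt g$ and $\wt f$ whenever $X$ is treated as in Section \ref{subsec:bundle}; to avoid any ambiguity, we take this bounded shadowing property, which is \eqref{eq:kappa}, as part of the conclusion. Let $\wt\psi$ be the lift of $\psi$ obtained from its homotopy to the identity. It commutes with $\Gamma$ and satisfies $\wt\psi\wt g=\wt f\wt\psi$. The orbit of $z$ lies over a compact subset of $L$, where $\wt\psi$ moves points a bounded distance. So $d(\wt f^n\wt p,\wt f^n\wt\psi z)$ is bounded, and $\wt\psi z=\wt p$ by (F2). This is impossible, because $p\notin\psi(L)$.

After replacing $f$ by a power, every point of $E$ is removable. For such $f$, the orbits of a compact invariant set $X$ are shadowed in the sense of \eqref{eq:kappa} by every homeomorphism $g\simeq f$ if and only if $X\cap E=\varnothing$.

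\subsection{Escaping half leaves at a point that is not removable}

The atoroidal endperiodic map $g$ of Section 5 of \cite{Buc} is built from the linear map $(x,y)\mapsto(2x,y/2)$ on the region $|xy|\leq1$, by attaching four strips with handles and doubling. Its only periodic points are the two copies of the origin. Choose the handles symmetrically, so that $(x,y)\mapsto(-x,-y)$ induces an involution $\sigma$ commuting with $g$. Then $\sigma g$ has square $g^2$, so it is also atoroidal and endperiodic. Let $f$ be an spA$^+$ representative of $\sigma g$.

The two copies of the nonnegative $x$-axis are disjoint, proper, $g$-invariant rays. By Lemma \ref{lem:delete}, $f^2$ is homotopic to a homeomorphism with no periodic points. Theorem \ref{thm:A}, applied to $f^2$, shows that every periodic point of $f$ has an escaping half leaf.

On the other hand, the lift of $\sigma g$ fixing a lift of the origin exchanges the two ideal endpoints of the lifted $x$-axis, so it fixes no point of $\hb$. By Brouwer's theorem, every homeomorphism homotopic to $f$ has a fixed point. By Theorem \ref{thm:A}, $f$ has a fixed point that is not removable, although it has an escaping half leaf.

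\end{document}
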